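\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bC}{\mathbf C}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{sthm}[lem]{\sc Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

\title[The exact constant in extension with gain]{The exact constant in $L^2$ extension with gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
\setcounter{section}{1}

In this paper we find the best constant in the $L^2$ extension theorem with gain of McNeal and Varolin \cite{mv} for an arbitrary denominator, with no assumption of monotonicity or smoothness. The constant is the reciprocal of the value of a variational problem on the half-line. From this description we read off
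\begin{enumerate}
\item[(i)] which denominators admit an extension theorem at all, and
\item[(ii)] which denominators admit one with the constant of Guan and Zhou \cite{gz}.
\end{enumerate}

Our setting is as follows. Let $X$ be a connected complex manifold of dimension $n+1$. Let $w$ be a holomorphic function on $X$ with $|w|<1$, whose differential has no zero on $Z=\{w=0\}$. We suppose that $X-V$ is Stein for some analytic subset $V$ containing no component of $Z$. Let $H\to X$ be a holomorphic line bundle with a singular metric $e^{-\kappa}$ whose local weights $\kappa$ are plurisubharmonic. Finally, let $\sigma$ be a plurisubharmonic function on $X$ such that
$$
\Psi:=\sigma+\log|w|^2<0 .
$$
Plurisubharmonic functions are never identically $-\infty$ here, and for a form $F$ of top degree $d$ we write $|F|^2=\ii^{\,d^2}F\wedge\bar F$.

\begin{defn}\label{denom}
A \emph{denominator} is a locally bounded Borel function $g:(0,\infty)\to(0,\infty)$ such that
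\begin{equation}\label{normal}
g(t)\ge\limsup_{\ve\searrow0}\frac1\ve\int_t^{t+\ve}g(s)\,ds\qquad\text{for all }t>0 .
\end{equation}
A \emph{test pair} consists of smooth real functions $\beta,\phi$ on $(0,\infty)$ such that $\phi''$ is nonnegative and compactly supported, $\beta=0$ near $0$, and $\beta=1$ and $\phi=0$ near $\infty$. We set
$$
\cE_g(\beta,\phi)=\int_0^\infty\bigl((\beta')^2+\phi''\beta^2\bigr)e^{-\phi}g\,dt,
$$
$$
\Lambda(g)=\inf\cE_g(\beta,\phi),\qquad \bC(g)=\frac1{\Lambda(g)}\in(0,\infty],
$$
the infimum being over all test pairs.
\end{defn}

Condition \eqref{normal} is only a normalization. It holds if $g$ is upper semicontinuous or right continuous, and it can always be arranged by changing $g$ on a null set. Our main result is the following.

\begin{thm}\label{main}
Let $g$ be a denominator.
\begin{enumerate}
\item[(a)] If $\bC(g)<\infty$, then for every $f\in H^0(Z,K_Z\otimes H)$ with $\int_Z|f|^2e^{-\kappa}<\infty$ there is $F\in H^0(X,K_X\otimes H)$ such that $F|Z=f\wedge dw$ and
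\begin{equation}\label{mainest}
\frac1{2\pi}\int_X\frac{|F|^2e^{-\kappa}}{|w|^2\,g(-\Psi)}\le\bC(g)\int_Z|f|^2e^{-\kappa}.
\end{equation}
\item[(b)] No number $C<\bC(g)$ can replace $\bC(g)$ in \eqref{mainest}, even when $X$ is the unit disc, $w$ is its coordinate, $\sigma=0$ and $\kappa$ is smooth. In particular, if $\bC(g)=\infty$, no constant works.
\end{enumerate}
\end{thm}

\begin{rmk}
Taking products with the disc gives (b) in every dimension. Part (a) comes from Theorem \ref{general}, which allows arbitrary plurisubharmonic poles and so is not limited to hypersurfaces.
\end{rmk}

The number $\bC(g)$ can be compared with two elementary quantities,
$$
I(g)=\int_0^\infty\frac{dt}{g(t)}\qquad\text{and}\qquad K(g)=\sup_{t>0}\frac t{g(t)} .
$$

\begin{thm}\label{criteria}
Let $g$ be a denominator.
\begin{enumerate}
\item[(a)] $I(g)\le\bC(g)\le I(g)+K(g)$.
\item[(b)] If $t/g(t)$ is bounded near $0$, then $\bC(g)$ is finite if and only if $I(g)$ and $K(g)$ are both finite.
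\item[(c)] If $I(g)<\infty$, then $\bC(g)=I(g)$ if and only if
\begin{equation}\label{GZ}
\int_0^t\frac{(t-s)\,ds}{g(s)}\le g(t)\left(\int_0^t\frac{ds}{g(s)}\right)^2\qquad\text{for all }t>0 .
\end{equation}
\end{enumerate}
\end{thm}

We now place these statements among the earlier results.

\medskip

\noindent{\bf The theorem of McNeal and Varolin:}
The choice $g=e^t$ gives the theorem of Ohsawa and Takegoshi \cite{ot} and, when $\sigma\ne0$, Ohsawa's version with negligible weights \cite{o}. General denominators were introduced in \cite{mv}, in the variable $x=1+t$. There $g$ is continuous and increasing, $I(g)$ is finite, and so is a further quantity $K_\delta(g)$. The constant obtained is $4\bigl(K_\delta(g)+\frac{1+\delta}\delta I(g)\bigr)$.

To compare the statements, write our $\kappa$ as $\kappa_0+R$, where $\kappa_0$ is the weight of \cite{mv}, and define $\Psi$ by
$$
g(-\Psi)=e^{-R}g(-\log|w|^2).
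$$
In the limit of their auxiliary parameters, the hypotheses on $R$ in \cite{mv} say that $\Psi-\log|w|^2$ is plurisubharmonic and $\Psi\le0$. The left side of \eqref{mainest} is then the norm estimated there. The curvature hypothesis of \cite{mv} is placed on $\kappa+\log|w|^2$, and agrees with ours for $\kappa$ locally bounded above.

The quantity $K_\delta(g)$ lies between $\sup(1+t)/g$ and $(1+\delta)\sup(1+t)/g$. Thus, for $g$ positive and continuous on $[0,\infty)$, Theorem \ref{criteria}(b) says that monotonicity can be dropped, and that the two finiteness hypotheses of \cite{mv} are then necessary and sufficient.

\medskip

\noindent{\bf The optimal estimates of B\l ocki and Guan--Zhou:}
The best constant for $g=e^t$ was found by B\l ocki \cite{bl} and by Guan and Zhou; see \cite{bel} for another proof. The closest result to ours is \cite[Theorem 2.2]{gz}. It gives the constant $I(g)$ when $g$ satisfies \eqref{GZ} with strict inequality, as continuous increasing denominators do. That theorem was carried over to weakly pseudoconvex K\"ahler manifolds in \cite{zz}, and monotone denominators without regularity are treated in \cite{gy}. The same inequality is part of the definition of a gain in the recent paper \cite{x}.

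Apart from regularity, then, the sufficiency of \eqref{GZ} is due to Guan and Zhou, and the upper bound in Theorem \ref{criteria}(a) is within reach of their method. To our knowledge, the necessity of \eqref{GZ} and the value of the best constant when \eqref{GZ} fails are new.

\medskip

\noindent{\bf Beyond the Guan--Zhou class:}
If \eqref{GZ} fails, one can still apply the theorems of \cite{gz} to a smaller denominator. This does not give $\bC(g)$ in general. Let $g=1$ on $(0,1)$ and $g=e^{t-1}/20$ on $[1,\infty)$. Then $I(g)=21$, while we shall see that
$$
\bC(g)=20+\max_{k\ge0}\left(\frac k{20}+\frac k{e^k-1}\right)^{-1}\approx23.65 .
$$
Every constant obtained from \cite{gz} by comparison exceeds $24.6$.

\medskip

The constant in Theorem \ref{main} is optimal as a function of $g$ alone; a particular $X$, $\kappa$ or $\sigma$ may allow a smaller one. We do not treat general weakly pseudoconvex K\"ahler manifolds.

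Section \ref{gen} proves Theorem \ref{main}(a). It follows the method of undetermined functions of \cite{zgz,bl,gz}, except that the functions come from the Hahn--Banach theorem instead of an ODE. Section \ref{sharp} proves Theorem \ref{main}(b). Section \ref{specific} contains the proof of Theorem \ref{criteria} and the explicit computations.

\section{The general estimate}\label{gen}

Throughout, $\Lambda=\Lambda(g)$. We shall use the fact that $\Lambda$ is unchanged if we admit any bounded, compactly supported $\phi''\ge0$, and any $\beta(t)=\int_0^t\beta'$ with $\beta'\in L^1\cap L^2(g\,dt)$ and $\int_0^\infty\beta'=1$. Indeed, one can mollify $\phi''$ and approximate $\beta'$ in $L^1\cap L^2(g\,dt)$ by elements of $C_c^\infty(0,\infty)$. The corresponding $\phi$ and $\beta$ converge uniformly, and the energies converge.

Fix smooth probability densities $\varrho_j\le j+1$ with compact support in $(0,1/j)$. For a distribution $u$ on $(0,\infty)$, let $u^{(j)}$ be the smooth function $\int u(t+s)\varrho_j(s)\,ds$. The functions $g^{(j)}$ are locally uniformly bounded, and \eqref{normal} gives $\limsup_j g^{(j)}\le g$ everywhere.

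\subsection{The dual problem}

To functions $G,b,\lambda$ on $(0,\infty)$, with $b$ and $\lambda$ locally absolutely continuous, we attach the polynomial
$$
B(p,q)=(G-b)p^2+bq^2-(\lambda+b')p-(\lambda-b')q-\lambda' .
$$
We call $(G,b,\lambda)$ \emph{admissible} if, for almost every $t$, $B(p,q)\ge0$ for all real $p,q$. This forces $0\le b\le G$ and $\lambda'\le0$ almost everywhere.

\begin{prop}\label{dual}
\begin{enumerate}
\item[(i)] If $(g,b,\lambda)$ is admissible, then $\Lambda\ge\lambda(\infty)$.
\item[(ii)] There are smooth admissible triples $(G_j,b_j,\lambda_j)$ with
$$
G_j=g^{(j)}+2/j,\qquad0<b_j<G_j,\qquad\lambda_j\ge\Lambda .
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cK$ be the set of quintuples $\xi=(E,P,Q,D,N)$ of smooth real functions on $(0,\infty)$ such that $E',P,Q,D,N$ have compact support, $E=0$ near $0$, and
$$
\begin{pmatrix}E&P\\P&D\end{pmatrix}\ge0,\qquad\begin{pmatrix}E&Q\\Q&N\end{pmatrix}\ge0 .
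$$
This is a convex cone. Define the linear maps
$$
L\xi=\bigl(E'-P-Q,\ N-D-(Q-P)'\bigr),\qquad\cJ(\xi)=\int_0^\infty gD\,dt-\Lambda E(\infty).
$$
A test pair gives the element
$$
\xi(\beta,\phi)=e^{-\phi}\bigl(\beta^2,\ \beta\beta',\ \beta(\beta'-\phi'\beta),\ (\beta')^2+\phi''\beta^2,\ (\beta'-\phi'\beta)^2\bigr)
$$
of $\cK$, and differentiation shows that $L\xi(\beta,\phi)=0$. For this element,
$$
gD-\bigl(\lambda E-b(Q-P)\bigr)'=(g-b)D+bN+b'(Q-P)-\lambda(P+Q)-\lambda'E .
$$
If $(g,b,\lambda)$ is admissible, the right side is at least $E\,B(P/E,Q/E)\ge0$ where $E>0$. It is also nonnegative where $E=0$, since $P=Q=0$ there. Integration gives (i). We prove (ii) in three steps.

\smallskip
\emph{Step 1: if $\xi\in\cK$ and $L\xi=0$, then $\cJ(\xi)\ge0$.}
Choose $a>0$ so that $\xi=0$ on $(0,2a]$. Take a test pair $(\beta_0,0)$ with $\beta_0=0$ on $(0,a]$ and $\beta_0>0$ on $(a,\infty)$. It suffices to treat $\xi+\ve\,\xi(\beta_0,0)$ for $\ve>0$, and we rescale this element so that $E(\infty)=1$. Now $E>0$ on $(a,\infty)$ and $P=Q$ on $(0,2a]$. Put
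$$
\phi_0(t)=\int_{\max(t,2a)}^\infty\frac{Q-P}E\,ds,\qquad\beta=(Ee^{\phi_0})^{1/2}.
$$
Both functions are smooth, because $\beta$ is a constant multiple of $\beta_0$ on $(0,2a]$. On $(a,\infty)$ the equation $L\xi=0$ gives
$$
(\beta')^2e^{-\phi_0}=\frac{P^2}E\le D,\qquad
\phi_0''\beta^2e^{-\phi_0}=D-N+\frac{Q^2-P^2}E\le D-\frac{P^2}E .
$$
Hence $\bigl((\beta')^2+(\phi_0'')_+\beta^2\bigr)e^{-\phi_0}\le D$. The function $\phi(t)=\int_t^\infty(s-t)(\phi_0'')_+\,ds$ is convex and satisfies $\phi\ge\phi_0$. Therefore $\Lambda\le\cE_g(\beta,\phi)\le\int gD\,dt$.

\smallskip
\emph{Step 2: multipliers.}
For real $y,z\in C_c^\infty(0,\infty)$ let
$$
\mathfrak p(y,z)=\inf\{\cJ(\xi):\xi\in\cK,\ L\xi=(y,z)\}.
$$
Suppose $y,z$ are supported in $[a,a']$. Choose a test pair $(\beta_0,0)$ with $\beta_0=1$ on $[a,\infty)$, and $0\le\chi\in C_c^\infty(0,\infty)$ with $\chi=1$ on $[a,a']$. With $M=\int|y|+\sup|z|$, the element
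$$
\xi=M\xi(\beta_0,0)+\Bigl(\int_0^ty,\ 0,\ 0,\ M\chi,\ M\chi+z\Bigr)
$$
belongs to $\cK$ and has $L\xi=(y,z)$. Thus
\begin{equation}\label{slater}
\mathfrak p(y,z)\le M\int\bigl((\beta_0')^2+\chi\bigr)g\,dt .
\end{equation}
By Step 1, $\mathfrak p(y,z)\ge-\mathfrak p(-y,-z)$. So $\mathfrak p$ is a finite sublinear functional, and by the Hahn--Banach theorem it dominates a linear functional. By \eqref{slater}, the latter has the form $-\langle\lambda,y\rangle-\langle b,z\rangle$ with distributions $\lambda$ and $b$. Consequently, for all $\xi\in\cK$,
\begin{equation}\label{lagrange}
\int gD\,dt+\langle\lambda,E'-P-Q\rangle+\langle b,N-D-(Q-P)'\rangle\ge\Lambda E(\infty).
\end{equation}

\smallskip
\emph{Step 3: smoothing.}
The cone $\cK$ is stable under translation to the right. Averaging over translates, we see that \eqref{lagrange} also holds for $(g^{(j)},b^{(j)},\lambda^{(j)})$. Let $0\le\chi\in C_c^\infty(0,\infty)$ be arbitrary. The choice $\xi=(\int_0^t\chi,0,0,0,0)$ shows that $\lambda^{(j)}\ge\Lambda$. The choice $\xi=\chi\cdot(1,p,q,p^2,q^2)$, followed by integration by parts, shows that $(g^{(j)},b^{(j)},\lambda^{(j)})$ is admissible. Now take $b_j=b^{(j)}+1/j$ and $\lambda_j=\lambda^{(j)}$. Passing to $(G_j,b_j,\lambda_j)$ adds $(p^2+q^2)/j$ to $B$.
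\end{proof}

\subsection{The twist and the resulting estimate}

Assume $\Lambda>0$, and let $(G,b,\lambda)$ be one of the triples in Proposition \ref{dual}(ii). Given $T,\ve>0$, choose a smooth function $\chi$ with $\chi=0$ for $t\le T$, $\chi=1$ for $t\ge T+1$, and $0\le\chi'\le1+\ve$. We stop the triple by setting
$$
\hat G=(1-\chi)G+\int_0^t\chi'G,\qquad\hat b=(1-\chi)b+\int_0^t\chi'b,\qquad\hat\lambda=(1-\chi)\lambda .
$$
Then $0<\hat b<\hat G$ and $\hat\lambda\ge0$. The function $\hat G$ equals $G$ for $t\le T$ and is constant for $t\ge T+1$. Since $\hat b'=(1-\chi)b'$, the polynomial of the new triple is
$$
(1-\chi)B(p,q)+p^2\int_0^t\chi'(G-b)+q^2\int_0^t\chi'b+\chi'\lambda\ \ge\ \Lambda\chi' .
$$
Minimizing over $p$ and $q$, we obtain
\begin{equation}\label{mu}
\mu:=-\hat\lambda'-\frac{(\hat\lambda+\hat b')^2}{4(\hat G-\hat b)}-\frac{(\hat\lambda-\hat b')^2}{4\hat b}\ge\Lambda\chi' .
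\end{equation}

\begin{lem}\label{dbar}
Let $\Omega$ be a relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein manifold of dimension $d$. Let $\Phi$ and $\Psi<0$ be smooth plurisubharmonic functions and $\tilde F$ a holomorphic $d$-form, all defined near $\overline\Omega$. Then there is a holomorphic $d$-form $F$ on $\Omega$ with
\begin{equation}\label{dbarest}
\int_\Omega\frac{|F-\chi(-\Psi)\tilde F|^2e^{-\Phi}}{\hat G(-\Psi)}\le\frac1\Lambda\int_\Omega\chi'(-\Psi)|\tilde F|^2e^{-\Phi}.
\end{equation}
\end{lem}

\begin{proof}
We use the twisted basic estimate of \cite{ot,b,mc,s}, in the form \cite[Lemma 2.1]{mv}. Fix a K\"ahler metric, and let $\psi$ and $\tau,A>0$ be smooth on $\overline\Omega$. Then every $\dbar$-closed $(d,1)$-form $\alpha$ in the domain of $\dbar^*_\psi$ satisfies
\begin{equation}\label{basic}
\int_\Omega(\tau+A)|\dbar_\psi^*\alpha|^2e^{-\psi}\ge\int_\Omega\Theta(\alpha,\alpha)e^{-\psi},
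\end{equation}
where $\Theta=\ii\,(\tau\di\dbar\psi-\di\dbar\tau-A^{-1}\di\tau\wedge\dbar\tau)$.

Let $\theta$ be a primitive of $(\hat b'-\hat\lambda)/(2\hat b)$. With all functions of $t$ evaluated at $t=-\Psi$, take
$$
\psi=\Phi+\theta,\qquad\tau=\hat be^{-\theta},\qquad A=(\hat G-\hat b)e^{-\theta}.
$$
As functions of $t$, these satisfy
$$
\tau'-\tau\theta'=\hat\lambda e^{-\theta},\qquad\tau'=\frac{\hat\lambda+\hat b'}2e^{-\theta},\qquad
\tau\theta''-\tau''=-\Bigl(\hat\lambda'+\frac{(\hat\lambda-\hat b')^2}{4\hat b}\Bigr)e^{-\theta}.
$$
The last identity follows by differentiating the first. Hence, by \eqref{mu},
$$
e^\theta\Theta=\ii\bigl(\hat b\,\di\dbar\Phi+\hat\lambda\,\di\dbar\Psi+\mu\,\di\Psi\wedge\dbar\Psi\bigr)\ge\Lambda\chi'\ii\,\di\Psi\wedge\dbar\Psi .
$$
Let $v=\dbar(\chi\tilde F)=-\chi'\dbar\Psi\wedge\tilde F$, and let $M$ be the right side of \eqref{dbarest}. The Cauchy--Schwarz inequality and \eqref{basic} give
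$$
|(\alpha,v)_\psi|^2\le M\int_\Omega\Theta(\alpha,\alpha)e^{-\psi}\le M\int_\Omega(\tau+A)|\dbar^*_\psi\alpha|^2e^{-\psi}.
$$
Forms orthogonal to $\ker\dbar$ are orthogonal to $v$ and are annihilated by $\dbar^*_\psi$. So the outer inequality holds on the whole domain of $\dbar^*_\psi$. The Riesz representation theorem now gives $u$ with $\dbar u=v$ and $\int_\Omega|u|^2e^{-\psi}/(\tau+A)\le M$. Since $(\tau+A)e^\theta=\hat G$, we may take $F=\chi\tilde F-u$.
\end{proof}

\subsection{Normal families}

The weight $1/g(-\Psi)$ may vanish very rapidly at the poles of $\Psi$. The next lemma, a minimum modulus argument of classical type, lets us pass to limits nevertheless.

\begin{lem}\label{montel}
Let $\Psi<0$ be plurisubharmonic on a complex manifold $Y$. Let $F_j$ be holomorphic forms of top degree on open sets increasing to $Y$, with $\int|F_j|^2\omega_j\le C_j$, where $\omega_j\ge0$ and $C_j\to C<\infty$. Suppose that for each compact $S\subset Y$ and each $T$, the $\omega_j$ with $j$ large have a common positive lower bound on $S\cap\{\Psi>-T\}$. Then a subsequence of $(F_j)$ converges locally uniformly to a form $F$, and $\int_Y|F|^2\liminf_j\omega_j\le C$.
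\end{lem}

\begin{proof}
By the theorems of Montel and Fatou, it suffices to bound the $F_j$ locally. If $v<0$ is subharmonic on $\{|\zeta|<4\}$, then
$$
\int_1^2\sup_{|\zeta|=r}|v|\,dr\le c\int_{1<|\zeta|<2}|v|\,dA
$$
with an absolute constant $c$. By the Riesz decomposition, it is enough to check this when $-v$ is a positive harmonic function or a Green function. Harnack's inequality handles harmonic functions and poles $a$ with $|a|>3$. For $|a|\le3$, the Green function is uniformly bounded below on the annulus, and is at most $\log\bigl(8/\bigl|r-|a|\bigr|\bigr)$ on the circle of radius $r$.

Work in a coordinate ball of radius $5$, and apply this inequality on each complex line through a point $x$ with $|x|<1$. Consider the circles $\{x+\zeta e:|\zeta|=r\}$, where $|e|=1$ and $1<r<2$. The mean over $(e,r)$ of the supremum of $|\Psi|$ on these circles is at most a constant times $\int_{|z|<3}|\Psi|$. So for some $T$ independent of $x$, at least half of the circles lie in $\{\Psi>-T\}$. Averaging the sub-mean value inequality over those circles bounds $|F_j(x)|^2$ by a constant times $\int_{\{|z|<3,\ \Psi>-T\}}|F_j|^2$. This is bounded for large $j$.
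\end{proof}

\subsection{Singular weights}

We state the general result in terms of multiplier ideals, in the manner of \cite{d,g}.

\begin{sthm}\label{general}
Let $g$ be a denominator with $\bC(g)<\infty$. Let $\Phi$ and $\Psi<0$ be plurisubharmonic on a connected Stein manifold $Y$, and let $\tilde F$ be a holomorphic form of top degree on $Y$. Assume that
$$
\nu=\sup_{S\subset Y\ \mathrm{compact}}\ \liminf_{T\to\infty}\int_{S\cap\{T<-\Psi<T+1\}}|\tilde F|^2e^{-\Phi}
$$
is finite. Then there is a holomorphic form $F$ on $Y$ such that $|F-\tilde F|^2e^{-\Phi}$ is integrable near each point of $\{\Psi=-\infty\}$ and
$$
\int_Y\frac{|F|^2e^{-\Phi}}{g(-\Psi)}\le\bC(g)\,\nu .
$$
\end{sthm}

\begin{proof}
Fix $\Omega$, $(G,b,\lambda)$, $T$ and $\ve$ as above. On a Stein manifold, every plurisubharmonic function is the decreasing limit of smooth ones \cite{fn}. Take such sequences $\Phi_k\searrow\Phi$ and $\Psi_l\searrow\Psi$. For some $a>0$ and all large $l$ we have $\Psi_l\le-a$ on $\overline\Omega$, so the functions $\hat G(-\Psi_l)$ are uniformly bounded there.

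Apply Lemma \ref{dbar} to $\Phi_k$ and $\Psi_l$. Let $l\to\infty$, using dominated convergence on the right side, and then let $k\to\infty$. The theorems of Montel and Fatou produce a holomorphic form $F_T$ on $\Omega$ with
$$
\int_\Omega\frac{|F_T-\chi(-\Psi)\tilde F|^2e^{-\Phi}}{\hat G(-\Psi)}\le\frac{1+\ve}\Lambda\int_{\Omega\cap\{T<-\Psi<T+1\}}|\tilde F|^2e^{-\Phi}.
$$
Here we consider only those $T$ for which the right side is finite.

Near a point $x\in\Omega$ with $\Psi(x)=-\infty$ we have $\chi(-\Psi)=1$. Hence the coefficient of $F_T-\tilde F$ lies in the multiplier ideal $\mathcal I(\Phi)_x$. This property survives locally uniform limits, because ideals of $\mathcal O_x$ are closed under such limits \cite{gr}. On $\{\Psi>-T\}$, the integrand on the left is $|F_T|^2e^{-\Phi}/G(-\Psi)$.

We now use Lemma \ref{montel} three times. First let $T\to\infty$ along a sequence realizing the lower limit for $S=\overline\Omega$. Next let $\Omega\nearrow Y$ and $\ve\to0$. Finally take $G=G_j$ and let $j\to\infty$, recalling that the $G_j$ are locally uniformly bounded and that $\liminf_j1/G_j\ge1/g$.
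\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

Suppose first that $\sigma$ is locally bounded. Choose a holomorphic section of $H$ over $X-V$ that does not vanish identically on any component of $Z-V$. Let $Y\subset X-V$ be the complement of its zero set. Then $Y$ is Stein, $H|Y$ is trivial, and $Z\cap Y$ is dense in $Z$. Extend $f\wedge dw$ to a holomorphic form $\tilde F$ on $Y$, and take smooth plurisubharmonic functions $\kappa_k\searrow\kappa$ on $Y$.

We apply Theorem \ref{general} with $\Phi=\kappa_k+\log|w|^2$. Let $S\subset Y$ be compact and put $c=1+\max_S\sigma$. Then
$$
\frac1M\int_0^M\Bigl(\int_{S\cap\{T<-\Psi<T+1\}}|\tilde F|^2e^{-\Phi}\Bigr)dT\le\frac1M\int_{S\cap\{|w|^2>e^{-M-c}\}}\frac{|\tilde F|^2e^{-\kappa_k}}{|w|^2}.
$$
Near $Z$ we may use $w$ as a coordinate, and $\ii\,dw\wedge d\bar w/|w|^2=dt\,d(\arg w)$ as measures, with $t=-\log|w|^2$. So the upper limit of the right side as $M\to\infty$ is at most $2\pi\int_{Z\cap Y}|f|^2e^{-\kappa_k}$. It follows that $\nu\le2\pi\int_Z|f|^2e^{-\kappa}$.

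Local integrability of $|F-\tilde F|^2/|w|^2$ forces $F=\tilde F$ on $Z\cap Y$. Letting $k\to\infty$ by Lemma \ref{montel}, we obtain an extension $F$ on $Y$ that satisfies \eqref{mainest}.

The weight in \eqref{mainest} is locally bounded below on $X-Z$. So $F$ is locally square integrable there, and extends holomorphically to $X-Z$, first across the zero set of the section and then across $V$. The parts of these two analytic sets that lie in $Z$ have codimension at least two, so $F$ extends to $X$. By continuity, $F|Z=f\wedge dw$.

For general $\sigma$, apply this case to $\sigma_k=\max(\sigma,-k)$. The functions $\Psi_k=\sigma_k+\log|w|^2$ are negative because $|w|<1$, and they decrease to $\Psi$. At almost every point, $\Psi_k=\Psi$ for all large $k$. One more use of Lemma \ref{montel}, in local frames for $H$, finishes the proof. \qed

\section{Weights that force the constant}\label{sharp}

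We prove Theorem \ref{main}(b). The weights will be $(1-\eta)\log|h|^2$, where $h$ is a polynomial and $\eta\log|h|^2$ approximates the convex function of a test pair. On the unit disc $\D$ we write $t=-\log|w|^2$, and we regard functions of $t$ as radial functions.

Suppose that $C$ has the following property: for every smooth subharmonic $\kappa$ there is a holomorphic function $F$ on $\D$ with
\begin{equation}\label{disc}
F(0)=1,\qquad\frac1\pi\int_\D\frac{|F|^2e^{-\kappa}}{|w|^2g(t)}\,dA\le Ce^{-\kappa(0)} .
\end{equation}
By Lemma \ref{montel}, the same is true for decreasing limits of such $\kappa$ that are finite at $0$. We must show that $C\,\cE_g(\beta,\phi)\ge1$ for each test pair. By continuity we may assume that $k=\int\phi''dt>0$. Choose $T$ so that the supports of $\beta'$ and $\phi''$ lie in $(0,T)$.

\subsection{The polynomials}

For large $m$, choose distinct points $s_1,\dots,s_m\in(0,T)$ so that $\frac km\sum\delta_{s_i}\to\phi''dt$ weakly as $m\to\infty$. Put
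$$
h(w)=\prod_{i=1}^m\bigl(1-(e^{s_i/2}w)^m\bigr),\qquad\eta=\frac k{m^2},\qquad v=\eta\log|h|^2-\phi .
$$
The zeros of $h$ are simple, and $h(0)=1$. By Jensen's formula, the mean of $\eta\log|h|^2$ over a circle $\{t=\mathrm{const}\}$ is $\frac km\sum(s_i-t)_+$. This converges uniformly to $\phi(t)=\int(s-t)_+\phi''(s)\,ds$. Since $|1-z|\le2\max(1,|z|)$, the function $\eta\log|h|^2$ exceeds its mean by at most $(k\log4)/m$.

Thus $v\le o(1)$ uniformly on $\D$, and the circular means of $v$ tend uniformly to $0$. It follows that
\begin{equation}\label{conv}
v\to0\quad\text{and}\quad e^v\to1\qquad\text{in }L^1(\D).
\end{equation}
On the disc $\{t>T\}$ the function $v$ is harmonic, so there $v\to0$ locally uniformly with all derivatives.

\subsection{Testing the extension}

Let $\zeta$ be a smooth function of $t$ with values in $[0,1]$, equal to $1$ for $t\le T+1$ and to $0$ for $t\ge T+2$. Define
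$$
\kappa=(1-\eta)\log|h|^2,\qquad\gamma=\frac{\beta e^{\zeta v}}h,\qquad e_m=|\gamma_{\bar w}|^2e^\kappa .
$$
For large $m$, the function $\kappa$ is subharmonic, vanishes at $0$, and is the decreasing limit of the smooth subharmonic functions $(1-\eta)\log(|h|^2+\ve)$.

The function $\gamma$ has compact support in $\D$, is holomorphic near $0$, and has $\gamma(0)=1$. Near a zero $a$ of $h$ it is a smooth multiple of $|w-a|^{2\eta}/(w-a)$. Its distributional derivative $\gamma_{\bar w}$ is therefore integrable, with no mass at $a$. For $F$ as in \eqref{disc}, the Cauchy--Pompeiu formula reads
$$
1=-\frac1\pi\int_\D\frac{F\gamma_{\bar w}}w\,dA,
$$
and the Cauchy--Schwarz inequality gives $1\le\frac C\pi\int e_m\,g(t)\,dA$.

The same argument applies to $\kappa(e^{s/2}w)$ and $\gamma(e^{s/2}w)$ for every $s\ge0$. After a change of variables, it gives the same inequality with $g(t+s)$ in place of $g(t)$. Averaging against $\varrho_j(s)$, we obtain
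\begin{equation}\label{tested}
1\le\frac C\pi\int_\D e_m\,g^{(j)}(t)\,dA .
\end{equation}

\subsection{The limit}

The functions $e_m=|(\beta e^{\zeta v})_{\bar w}|^2e^{-v-\phi}$ are supported in a fixed compact subset of $\D-\{0\}$. On $\{t>T\}$ they tend to $0$ locally uniformly. On $\{t<T+1\}$ we have $e_m=|\beta_{\bar w}+\beta v_{\bar w}|^2e^{v-\phi}$.

Away from the zeros of $h$ we have $v_{w\bar w}=-\phi_{w\bar w}$, and so
$$
|v_{\bar w}|^2e^v=(e^v)_{w\bar w}+\phi_{w\bar w}e^v .
$$
This also holds in the sense of distributions, because the Laplacian of $|w-a|^{2\eta}$ has no mass at $a$. Hence, on $\{t<T+1\}$,
$$
e_m=e^{-\phi}\Bigl(\bigl(|\beta_{\bar w}|^2+\beta^2\phi_{w\bar w}\bigr)e^v+2\beta\,\mathrm{Re}\bigl(\beta_w(e^v)_{\bar w}\bigr)+\beta^2(e^v)_{w\bar w}\Bigr).
$$
By \eqref{conv}, all derivatives of $e^v$ tend to $0$ as distributions. Combining the two regions, we find that
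$$
e_m\longrightarrow\bigl(|\beta_{\bar w}|^2+\beta^2\phi_{w\bar w}\bigr)e^{-\phi}=\frac{\bigl((\beta')^2+\phi''\beta^2\bigr)e^{-\phi}}{|w|^2}
$$
as distributions on $\D-\{0\}$. Since $g^{(j)}$ is smooth, \eqref{tested} yields $1\le C\,\cE_{g^{(j)}}(\beta,\phi)$. Letting $j\to\infty$, we get $1\le C\,\cE_g(\beta,\phi)$. This proves Theorem \ref{main}(b). \qed

\section{Particular denominators and their constants}\label{specific}

\subsection{Two explicit bounds}

Upper bounds for $\bC(g)$ come from Proposition \ref{dual}(i) and the following triples. For $k=0$ they correspond to the solutions of the ODE in \cite{gz}.

\begin{lem}\label{upper}
Let $k\ge0$ be constant. Suppose that $u_1>0$ and $u_2\ge0$ are locally absolutely continuous on an interval, where they satisfy
$$
u_1'=ku_1+1/g,\qquad u_2'=ku_2+u_1,\qquad u_2\le g\,u_1^2 .
$$
Put $b=u_2/u_1^2$ and $\lambda=1/u_1+kb$. Then $(g,b,\lambda)$ is admissible on that interval.
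\end{lem}

\begin{proof}
Let $p_0=1/(gu_1)$ and $q_0=p_0+k$. Then $b'=1/u_1-b(p_0+q_0)$, and therefore
$$
\lambda+b'=2(g-b)p_0,\qquad\lambda-b'=2bq_0,\qquad-\lambda'=(g-b)p_0^2+bq_0^2 .
$$
Thus $B(p,q)=(g-b)(p-p_0)^2+b(q-q_0)^2\ge0$.
\end{proof}

Lower bounds come from convex functions with one corner. When $I(g)<\infty$, write
$$
u(k,T)=\int_0^T\frac{e^{k(T-t)}}{g(t)}\,dt,\qquad\ell(k,T)=kg(T)+\frac1{u(k,T)} .
$$

\begin{lem}\label{lower}
If $I(g)<\infty$, then for all $T>0$ and $k\ge0$,
$$
\bC(g)\ge\frac1{\ell(k,T)}+\int_T^\infty\frac{dt}{g(t)} .
$$
\end{lem}

\begin{proof}
Put $u=u(k,T)$ and $r=\int_T^\infty dt/g$. Let $\phi''$ equal $k/\ve$ on $[T,T+\ve]$ and $0$ elsewhere, so that $\phi\to k(T-t)_+$ uniformly as $\ve\to0$. For $0\le\vartheta\le1$, take $\beta'=\vartheta e^{k(T-t)}/(ug)$ on $(0,T)$ and $\beta'=(1-\vartheta)/(rg)$ on $(T,\infty)$. Letting $\ve\to0$ and using \eqref{normal}, we get
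$$
\Lambda\le\vartheta^2\ell(k,T)+(1-\vartheta)^2/r .
$$
Now minimize over $\vartheta$.
\end{proof}

\subsection{Proof of Theorem \ref{criteria}}

(a) Let $\rho$ equal $\min(1/g,j)$ on $[1/j,j]$ and $0$ elsewhere. The choice $\phi=0$, $\beta'=\rho/\int\rho$ gives $\Lambda\le1/\int\rho$. Letting $j\to\infty$, we get $\bC(g)\ge I(g)$.

Now suppose that $I(g)$ and $K=K(g)$ are finite. Take $k=0$, $u_1=K+\int_0^tds/g$ and $u_2=\int_0^tu_1$. Then
$$
u_2\le tu_1\le Kgu_1\le gu_1^2 .
$$
Lemma \ref{upper} and Proposition \ref{dual}(i) give $\bC(g)\le u_1(\infty)=I(g)+K$.

\smallskip
(b) By (a), it remains to prove that $K(g)$ is finite when $M=\bC(g)$ is finite. Apply Lemma \ref{lower} with $k=1/(2Mg(T))$. It gives $\ell(k,T)\ge1/M$, and hence $u(k,T)\le2M$. For $T\ge a>0$ we also have $u(k,T)\ge c_ae^{kT/2}$, where $c_a=\int_0^{a/2}dt/g$. Therefore
$$
\frac T{g(T)}\le4M\log\frac{2M}{c_a}\qquad\text{for all }T\ge a .
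$$
Together with the hypothesis near $0$, this bounds $K(g)$.

\smallskip
(c) Let $u_1=\int_0^tds/g$ and $u_2=\int_0^tu_1$. Condition \eqref{GZ} says that $u_2\le gu_1^2$. If it holds, then Lemma \ref{upper} with $k=0$ gives $\bC(g)\le I(g)$.

Conversely, the lower bound of Lemma \ref{lower} equals $I(g)$ at $k=0$, and
$$
\frac{\di\ell}{\di k}(0,T)=g(T)-\frac{u_2(T)}{u_1(T)^2}.
$$
If \eqref{GZ} fails at $T$, this derivative is negative. A small $k>0$ then shows that $\bC(g)>I(g)$. \qed

\subsection{Denominators with one jump}

\begin{prop}\label{jump}
Let $g$ be a denominator that is nondecreasing on $(0,T)$ and on $[T,\infty)$, with $I(g)<\infty$. Then
$$
\bC(g)=\max_{k\ge0}\frac1{\ell(k,T)}+\int_T^\infty\frac{dt}{g(t)} .
$$
\end{prop}

\begin{proof}
By Lemma \ref{lower}, only the upper bound needs proof. Let $k\ge0$ minimize $\ell(\cdot,T)$, and call the minimum $\ell_0$. On $(0,T]$ take
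$$
u_1(t)=u(k,t),\qquad u_2(t)=\int_0^te^{k(t-s)}u_1(s)\,ds=\frac{\di u}{\di k}(k,t).
$$
For $t<T$, the monotonicity of $u_1$ and $g$ gives
$$
u_2(t)\le u_1(t)\int_0^te^{k(t-s)}ds\le g(t)u_1(t)^2 .
$$
So Lemma \ref{upper} provides $b$ and $\lambda$ on $(0,T]$. Since $\di\ell/\di k=g(T)-b(T)$, minimality implies that $b(T)\le g(T)$, with equality if $k>0$. In either case $\lambda(T)=\ell_0$.

On $[T,\infty)$ we use Lemma \ref{upper} with $k=0$ and the new initial values $u_1(T)=1/\ell_0$ and $u_2(T)=b(T)/\ell_0^2$. These values make $b$ and $\lambda$ continuous at $T$. For $t\ge T$,
$$
u_2(t)\le g(T)u_1(T)^2+(t-T)u_1(t)\le g(t)u_1(t)\Bigl(u_1(T)+\int_T^t\frac{ds}g\Bigr)=g(t)u_1(t)^2 .
$$
Thus $(g,b,\lambda)$ is admissible on $(0,\infty)$. Since $1/\lambda(\infty)=1/\ell_0+\int_T^\infty dt/g$, Proposition \ref{dual}(i) completes the proof.
\end{proof}

\subsection{The example of the introduction}

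Let $a>2$, and let $g=1$ on $(0,1)$ and $g=e^{t-1}/a$ on $[1,\infty)$. Proposition \ref{jump} gives
$$
\bC(g)=a+\max_{k\ge0}\left(\frac ka+\frac k{e^k-1}\right)^{-1}.
$$
For $a=20$ the maximum occurs near $k=4.19$, and $\bC(g)\approx23.65$.

The inequalities on the gain in \cite[Theorems 2.1 and 2.2]{gz} express the logarithmic concavity of a positive increasing function $U$ whose second derivative is the reciprocal of the denominator. The constant in those theorems is $U'(\infty)$. To apply them to $g$ by comparison, one needs $U''\ge1/g$.

Given such a $U$, put $k=U'(1)/U(1)$ and $y=U'(1)^2/U(1)$. The inequality $UU''\le(U')^2$, used just to the right of $1$, gives $y\ge a$. If $k>2$, then $U(t)\ge t^2/2$ on $(0,1)$ and the concavity of $\log U$ give
$$
2/k^2\le U(2/k)\le U(1)e^{2-k},
$$
so that $y=k^2U(1)\ge2e^{k-2}$. In all cases, therefore, $k\le2+\log(y/2)$. Since $y/(2+\log(y/2))$ increases for $y\ge2$,
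$$
U'(\infty)\ge a+\frac yk\ge a+\frac a{2+\log(a/2)} .
$$
For $a=20$ the right side exceeds $24.6$. Hence Theorem \ref{main} gives a strictly smaller constant than any such comparison.

\begin{thebibliography}{ZGZ-12}

\bibitem[B-96]{b} Berndtsson, B., {\it The extension theorem of Ohsawa--Takegoshi and the theorem of Donnelly--Fefferman.} Ann. Inst. Fourier 46 (1996), 1083--1094.

\bibitem[BL-16]{bel} Berndtsson, B., Lempert, L., {\it A proof of the Ohsawa--Takegoshi theorem with sharp estimates.} J. Math. Soc. Japan 68 (2016), 1461--1472.

\bibitem[B\l-13]{bl} B\l ocki, Z., {\it Suita conjecture and the Ohsawa--Takegoshi extension theorem.} Invent. Math. 193 (2013), 149--158.

\bibitem[D-15]{d} Demailly, J.-P., {\it Extension of holomorphic functions defined on non reduced analytic subvarieties.} arXiv:1510.05230.

\bibitem[FN-80]{fn} Forn\ae ss, J.E., Narasimhan, R., {\it The Levi problem on complex spaces with singularities.} Math. Ann. 248 (1980), 47--72.

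\bibitem[GR-84]{gr} Grauert, H., Remmert, R., {\it Coherent analytic sheaves.} Springer, 1984.

\bibitem[G-19]{g} Guan, Q., {\it A sharp effectiveness result of Demailly's strong openness conjecture.} Adv. Math. 348 (2019), 51--80.

\bibitem[GY-22]{gy} Guan, Q., Yuan, Z., {\it Concavity property of minimal $L^2$ integrals with Lebesgue measurable gain.} arXiv:2209.03637.

\bibitem[GZ-15]{gz} Guan, Q., Zhou, X., {\it A solution of an $L^2$ extension problem with an optimal estimate and applications.} Ann. of Math. 181 (2015), 1139--1208.

\bibitem[Mc-96]{mc} McNeal, J.D., {\it On large values of $L^2$ holomorphic functions.} Math. Res. Lett. 3 (1996), 247--259.

\bibitem[MV-07]{mv} McNeal, J.D., Varolin, D., {\it Analytic inversion of adjunction: $L^2$ extension theorems with gain.} Ann. Inst. Fourier 57 (2007), 703--718.

\bibitem[O-95]{o} Ohsawa, T., {\it On the extension of $L^2$ holomorphic functions. III. Negligible weights.} Math. Z. 219 (1995), 215--225.

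\bibitem[OT-87]{ot} Ohsawa, T., Takegoshi, K., {\it On the extension of $L^2$ holomorphic functions.} Math. Z. 195 (1987), 197--204.

\bibitem[S-96]{s} Siu, Y.-T., {\it The Fujita conjecture and the extension theorem of Ohsawa--Takegoshi.} Geometric Complex Analysis (Hayama), World Scientific, 1996, 577--592.

\bibitem[X-26]{x} Xu, W., {\it A characterization of pluriharmonic functions via $p$-Bergman kernels and a Forelli-type result.} arXiv:2609.32402.

\bibitem[ZZ-19]{zz} Zhou, X., Zhu, L., {\it Optimal $L^2$ extension of sections from subvarieties in weakly pseudoconvex manifolds.} arXiv:1909.08820.

\bibitem[ZGZ-12]{zgz} Zhu, L., Guan, Q., Zhou, X., {\it On the Ohsawa--Takegoshi $L^2$ extension theorem and the Bochner--Kodaira identity with non-smooth twist factor.} J. Math. Pures Appl. 97 (2012), 579--601.

\end{thebibliography}
\end{document}
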